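# A short proof of the Cerf–Manzo theorem on nucleation and growth in the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Metropolis dynamics of the Ising model on $\mathbb Z^d$ in a small positive field, started from all minus. Cerf and Manzo proved that, as $\beta\to\infty$, it relaxes at time $e^{\beta\kappa_d+o(\beta)}$, where $\kappa_d=(\Gamma_1+\dots+\Gamma_d)/(d+1)$ and $\Gamma_n$ is the energy of the $n$-dimensional critical droplet. We give a short proof of this theorem and of its finite-volume version. The proof uses monotonicity, reversibility and the edge-isoperimetric theorem for $\mathbb Z^n$. It needs no cycle decomposition and no irrationality assumption on the field. The main new step is a sampling argument showing that subcritical droplets do not travel.

## 1. Introduction

### 1.1 The theorem

We identify a configuration with its set of plus spins. For finite $A\subset\mathbb Z^n$, let $\partial A$ be the set of edges joining $A$ to its complement, and put
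$$H_n(A)=|\partial A|-h|A|,\qquad E_n(k)=\min_{|A|=k}H_n(A),\qquad \Gamma_n=\max_{k\ge0}E_n(k).$$
Thus $\Gamma_n$ is the energy of the $n$-dimensional critical droplet [8, §4.3]. The lattice $\mathbb Z^0$ is a single site, and $\Gamma_0=0$. Put $\kappa_0=0$ and, for $n\ge1$,
$$\kappa_n=\frac{\Gamma_1+\dots+\Gamma_n}{n+1},\qquad L_n=\kappa_n-\kappa_{n-1},\qquad\text{so that}\quad \kappa_n+nL_n=\Gamma_n. \tag{1}$$
In the Metropolis dynamics on $\mathbb Z^d$, a spin flip that changes $H_d$ by $\Delta$ occurs at rate $e^{-\beta\max(\Delta,0)}$. The change $\Delta$ is local, so this also makes sense for infinite configurations.

**Theorem** (Cerf and Manzo [8, Theorems 1.1 and 1.2]). *For every $d\ge1$ there is $h_0>0$ such that the following holds for $0<h<h_0$. Let $L\in(0,\infty]$. Let $\Lambda$ be the cube of side $e^{\beta L}$ centred at the origin, or $\mathbb Z^d$ if $L=\infty$. Let $X$ be the Metropolis dynamics in $\Lambda$ with minus boundary condition, started from all minus. Put $\kappa^*=\max(\Gamma_d-dL,\kappa_d)$. Then, for every local function $f$,*
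$$\lim_{\beta\to\infty}\mathbb E f(X_{e^{\beta\kappa}})=\begin{cases}f(\text{all minus})&\text{if }\kappa<\kappa^*,\\ f(\text{all plus})&\text{if }\kappa>\kappa^*.\end{cases}$$

It suffices to show, for each fixed site $x$, that $\mathbb P(x\in X_{e^{\beta\kappa}})$ tends to $0$ in the first case (Section 3) and to $1$ in the second (Section 4).

### 1.2 Previous work and what is new

The problem in a fixed box was solved by Neves and Schonmann [14] for $d=2$ and by Neves [13] for all $d$. Ben Arous and Cerf [4] refined the case $d=3$. In infinite volume, the case $d=2$ is due to Dehghanpour and Schonmann [9]. Cerf and Manzo first treated an irreversible growth model in all dimensions [7], and then proved the theorem above in the 89-page paper [8]. Sharper results for the planar growth model are in [5]. I know of no other proof of the theorem for $d\ge3$.

Only the proof given here is new. It keeps the geometric plan of [7, 8], which draws on [3, 6, 9]. The lower bound is an induction over slabs with plus boundary conditions, with a pigeonhole argument on the advancing front. The upper bound grows an infected region face by face. The three technical parts of [8] are replaced as follows.

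1. **Subcritical droplets.** In [8], space–time clusters are controlled through Freidlin–Wentzell graphs and a theory of cycle compounds for irrational $h$ (Sections 2 and 5 there). We only show that travelling is, on the exponential scale, no more likely than nucleating. This weaker statement suffices, and it follows from sampling the process at a sparse set of times (Proposition 5).

2. **The induction.** The inductive step in [8, Section 6] has eleven stages, conditions on the past, and keeps track of inherited clusters. We dominate the configuration ahead of the front by a locally defined random set. This removes both the conditioning and the inherited clusters (Proposition 6).

3. **The nucleation rate.** The lower estimate on this rate comes in [8] from the theory of cycle paths. We obtain it from reversibility and the Peres–Winkler censoring inequality (Lemma 9).

No lemma of [7, 8, 9] is used. Apart from textbook facts about Markov processes, the only input is the following classical theorem, which also underlies the definition of the critical droplet in [8].

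**Edge-isoperimetric theorem** ([1, 13]; see also [2]). *Let $n\ge1$. Every finite nonempty $A\subset\mathbb Z^n$ satisfies $|\partial A|\ge2n|A|^{(n-1)/n}$. There are sets $\rho_0\subset\rho_1\subset\cdots$ in $\mathbb Z^n$ with $|\rho_k|=k$ and $H_n(\rho_k)=E_n(k)$, such that $\rho_{r^n}$ is the cube $[r]^n=\{1,\dots,r\}^n$ for every $r$.*

**Conventions.** The parameter $\beta$ is large, and "whp" means with probability tending to $1$. Positive constants $C,c$ may change from line to line. They may depend on $d$, $h$ and other fixed parameters, but not on $\beta$ or on the regions considered. Distances are in the supremum norm, and $W(x,r)$ is the ball of radius $r$ about $x$.

## 2. Preliminaries

### 2.1 Energies

Placing two sets far apart shows that $E_n$ is subadditive. Checking edge by edge gives
$$H_n(A\cup B)+H_n(A\cap B)\le H_n(A)+H_n(B). \tag{2}$$
Let $m_n$ be the smallest maximizer of $E_n$, and let $m^*=\max_{n\le d}m_n$. The next lemma is the only place where $h$ has to be small.

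**Lemma 1.** *If $h$ is small enough, then for $1\le n\le d$:*

*(a) $E_n(k)>0$ for $1\le k\le m_n$.*

*(b) $E_n(k)\ge\Gamma_{n-1}$ for $m_{n-1}\le k\le m_n$.*

*(c) $0<\kappa_n<\Gamma_n-\Gamma_{n-1}$. In particular $L_n>0$.*

*(d) There is a positive integer $r_n\in[2(n-1)/h,\,2n/h]$ such that $\theta_n:=\Gamma_n-E_n(r_n^n)$ satisfies $\Gamma_{n-1}\le\theta_n\le\kappa_n$, and $E_n(j)-E_n(i)\le\theta_n$ whenever $0\le j\le i\le r_n^n$.*

*Proof.* Part (a) follows from $E_n(k)\ge E_n(m_n)-E_n(m_n-k)>0$. For $n=1$ we have $E_1(k)=2-hk$ for $k\ge1$, so $m_1=1$ and everything holds with $r_1=1$.

Let $n\ge2$. Put $g(a)=a^{n-1}(2n-a)$, which increases on $[0,2n-2]$ and decreases afterwards. With $a=hk^{1/n}$,
$$g(a)\le h^{n-1}E_n(k)\le 2n(a+h)^{n-1}-a^n. \tag{3}$$
The left inequality is the isoperimetric inequality, and it is an equality when $k$ is an $n$th power. For the right one, take the first $k$ sites, in lexicographic order, of a cube of side $\lceil k^{1/n}\rceil$. As $h\to0$, (3) gives
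$$\Gamma_n\sim g(2n-2)h^{1-n},\qquad hm_n^{1/n}\to2n-2,\qquad \kappa_n\sim\frac{\Gamma_n}{n+1},\qquad \Gamma_{n-1}=o(\Gamma_n).$$
This proves (c).

The lower bound $2nk^{(n-1)/n}-hk$ on $E_n(k)$ is concave in $k$, so for (b) we check it at the endpoints. At $m_n$ it is asymptotic to $\Gamma_n$. At $m_{n-1}$ it equals $4-h>\Gamma_1$ if $n=2$. If $n\ge3$, it has order $h^{-(n-1)^2/n}$, whereas $\Gamma_{n-1}$ has the smaller order $h^{-(n-2)}$.

For (d), choose $a^*\in(2n-2,2n)$ with $g(a^*)=\frac{n+1}{n+2}g(2n-2)$, and put $r_n=\lceil a^*/h\rceil$. Then $\theta_n\sim\Gamma_n/(n+2)$, so $\Gamma_{n-1}\le\theta_n\le\kappa_n$. Let $j\le i\le r_n^n$. If $hi^{1/n}\ge2n-2$, then (3) gives $E_n(i)\ge E_n(r_n^n)$, which suffices. Otherwise (3) gives $E_n(j)-E_n(i)\le o(h^{1-n})$, uniformly in $i$ and $j$. ∎

From now on $h$ is fixed as in Lemma 1.

### 2.2 Coupling and reversibility

Give each site two independent rate-one Poisson clocks, "up" and "down", and give each ring an independent uniform mark in $[0,1]$. At an up ring, a minus spin flips if the mark is below its flip rate. Down rings act in the same way on plus spins.

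For disjoint $U,F\subset\mathbb Z^d$, the process with *free set* $U$ and *plus boundary* $F$ updates the sites of $U$, holds $F$ plus, and holds all other sites minus. We write $X_t\subset U$ for its free plus sites. All processes use the same clocks. The outcome of a ring is a nondecreasing function of the spins at the site and its neighbours. Hence the coupling is **monotone**: if $F\subset F'$ and $U\cup F\subset U'\cup F'$, then the inclusion $X_t\cup F\subset X'_t\cup F'$ is preserved in time.

The *restriction* of $X$ to $U'\subset U$ is the process with free set $U'$ and plus boundary $F$, started from $X_0\cap U'$. It is contained in $X$.

Let $e(A,F)$ count the edges between $A$ and $F$. For finite $U$, the process is reversible with respect to $e^{-\beta H(A\mid F)}$, where $H(A\mid F)=H_d(A)-2e(A,F)$. Suppose that $\mathbb P(X_0=A)\le Ke^{-\beta H(A\mid F)}$ for all $A$. Then
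$$\mathbb P(X_t=B)\le Ke^{-\beta H(B\mid F)},\qquad \mathbb P(X\text{ jumps to }B\text{ by time }t)\le K|U|\,t\,e^{-\beta H(B\mid F)}. \tag{4}$$
The first bound is stationarity. The second bounds the expected number of jumps to $B$, using the first bound and detailed balance.

## 3. The lower bound on the relaxation time

### 3.1 Paths

A *path* of $X$ is a right-continuous step function $\gamma:[s,t]\to U$ such that $\gamma(u)\in X_u$ for all $u$, and each jump goes to a neighbouring site at a ring of that site. Its *displacement* is $|\gamma(t)-\gamma(s)|$, and its displacement in direction $i$ is $|\gamma_i(t)-\gamma_i(s)|$. Paths are a directed version of the space–time clusters of [8, 9], close to the chronological paths of [11]. Counting chronological sequences of rings gives
$$\mathbb P(\text{some path in }[0,t]\text{ ends at }x\text{ and has at least }k\text{ jumps})\le(4dt)^k/k!. \tag{5}$$

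Part (b) of the next lemma is a form of the Aizenman–Lebowitz argument [3].

**Lemma 2.** *(a) Suppose that all paths of $X$ ending at $x$ at time $t$ stay in a finite set $U'\subset U$. Then they are paths of the restriction $X'$ of $X$ to $U'$. In particular, $x\in X_t$ implies $x\in X'_t$.*

*(b) Let $U$ be finite and let $a_1,\dots,a_d$ be positive integers. Call a path long if its displacement in some direction $i$ is at least $a_i$. If $X$ has a long path in $[0,T]$, then for some $x\in U$ the restriction of $X$ to $U\cap(x+\prod_i[-a_i,a_i])$ has a long path in $[0,T]$ ending at $x$.*

*Proof.* (a) Call $(y,u)$ an ancestor if it lies on a path ending at $(x,t)$. Suppose that some ancestor has $y\notin X'_u$. The processes agree on $U'$ at time $0$, so $y$ has rung by time $u$. Moving back to the last such ring, we may assume that $u$ is a ring of $y$. Take the earliest such ancestor. If $z\in X_{u-}$ is $y$ or a neighbour of $y$, then $z$ is an ancestor just before time $u$, so $z\in X'_{u-}$. Since $X'\subset X$, the two processes see the same spins at this ring. This contradicts $y\in X_u\setminus X'_u$.

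(b) Let $t$ be the first time at which a long path ends, and let $x$ be its endpoint. No path ending before $t$ is long, and a jump has length one. So every path ending at $(x,t)$ stays in $x+\prod_i[-a_i,a_i]$. Apply (a). ∎

### 3.2 Slabs and tame sets

A *slab of rank $n$* is a product $R=I_1\times\dots\times I_d$ in which $n$ factors equal $\mathbb Z$ and the others are finite intervals with more than $m^*$ points. The *$R$-process in $U\subset R$* has free set $U$ and plus boundary $R^c$. This is the $n\pm$ boundary condition of [8]. Write $H_R(A)=H(A\mid R^c)$.

For $n\ge1$, call $B\subset R$ *small* if $|B|<m_n$. For finite $A\subset R$ put
$$V_R(A)=\min\big(\{\Gamma_n\}\cup\{H_R(B):A\subset B\subset R,\ B\text{ small}\}\big).$$

**Lemma 3.** *Let $R$ be a slab of rank $n\ge1$.*

*(a) If $A\subset R$ and $|A|\le m_n$, then $H_R(A)\ge E_n(|A|)\ge0$. In particular $H_R(A)\ge\Gamma_n$ if $|A|=m_n$.*

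*(b) If $R'\subset R$ is a slab of rank $n'\in\{n-1,n\}$ with $n'\ge1$, then $V_{R'}(A)\le V_R(A)$ for all finite $A\subset R'$.*

*Proof.* (a) On a line in a bounded direction, each maximal run of $A$ contributes $2$ to $|\partial A|$. It touches $R^c$ at one end at most, so it contributes at most $2$ to $2e(A,R^c)$. Discard these nonnegative net contributions. What remains is the sum of $H_n$ over the $n$-dimensional sections of $A$, which is at least $E_n(|A|)$ by subadditivity.

(b) We have $V_{R'}(A)\le\Gamma_{n'}\le\Gamma_n$. Let $A\subset B\subset R$ with $|B|<m_n$. If $|B|\ge m_{n'}$, then $n'=n-1$ and $H_R(B)\ge\Gamma_{n'}$ by Lemma 1(b). Otherwise put $B_1=B\cap R'$ and $B_2=B\setminus R'$. Then
$$V_{R'}(A)\le H_{R'}(B_1)\le H_R(B_1)-2e(B_1,B_2)=H_R(B)-H_R(B_2)\le H_R(B).\qquad∎$$

Let $\lambda$ be a positive integer. A random set $\xi\subset R$, independent of the clocks, is *$\lambda$-tame in $R$* if

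- its restrictions to any two sets at distance greater than $\lambda$ are independent, and
- $\mathbb P(A\subset\xi)\le\lambda e^{-\beta V_R(A)}$ for every finite $A\subset R$.

In rank $0$ we drop the second condition. The empty set is $1$-tame. By Lemma 3(b), tameness passes to subslabs of the same rank. A *$\lambda$-tame $R$-process* is an $R$-process in a finite set $U$, started from $\xi\cap U$ with $\xi$ $\lambda$-tame.

**Lemma 4.** *Let $R$ have rank $n\ge1$, and let $X$ be a $\lambda$-tame $R$-process with $|U|\le M$. There is an $R$-process $\hat X$ in a deterministic set $\hat U\supset U$, with $\hat X_0$ small, such that*
$$|\hat U|\le C,\qquad \mathbb P(X_0\not\subset\hat X_0)\le Ce^{-\beta\Gamma_n},\qquad \mathbb P(\hat X_0=B)\le Ce^{-\beta H_R(B)}\ \text{ for all }B.$$
*Here $C=C(\lambda,M)$. Consequently, for $T\ge1$, $t\le T$ and $A\subset U$,*
$$\mathbb P(A\subset X_t)\le C\big(e^{-\beta V_R(A)}+Te^{-\beta\Gamma_n}\big). \tag{6}$$

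*Proof.* For each $A\subset U$ with $V_R(A)<\Gamma_n$, choose a small $\hat A\supset A$ with $H_R(\hat A)=V_R(A)$. For the other $A\subset U$, put $\hat A=\emptyset$. Let $\hat U$ be the union of $U$ and all the $\hat A$, and set $\hat X_0=\hat A$ when $X_0=A$. The two probability bounds follow by summing $\mathbb P(X_0=A)\le\lambda e^{-\beta V_R(A)}$ over the relevant $A$; the case $B=\emptyset$ is trivial.

If $A\subset X_t$, then either $X_0\not\subset\hat X_0$, or $\hat X$ reaches size $m_n$ by time $T$, or $\hat X_t$ is a small superset of $A$. So (6) follows from (4) and Lemma 3(a). ∎

### 3.3 Subcritical droplets do not travel

The idea is that if we look at the process only $e^{\varepsilon\beta}$ times, all the pluses we see lie in a set of bounded size. So multiplying the time scale by $e^{\varepsilon\beta}$ multiplies the possible displacement only by a constant.

**Proposition 5.** *For every $\eta>0$ there is an integer $D>m^*$ with the following property. If $R$ has rank $n\ge1$, $X$ is a $\lambda$-tame $R$-process in $U$, and $1\le T\le e^{\beta\Gamma_n}$, then*
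$$\mathbb P(X\text{ has a path in }[0,T]\text{ of displacement at least }D)\le C(\lambda,\eta)\,|U|\,T\,e^{-\beta(\Gamma_n-\eta)}.$$

*Proof.* We prove the bound for $|U|\le M$, with $C$ depending on $M$ but with $D$ independent of $M$. The general case then follows from Lemma 2(b), with all $a_i=D$ and $M=(2D+1)^d$.

Write $H=H_R$, $\Gamma=\Gamma_n$ and $m=m_n$. By Lemma 4 and monotonicity, we may assume that $X_0$ is small and that its law is at most $Ce^{-\beta H}$. Let $\delta$ be the least positive value of $|i-hj|$ over integers $i,j$ with $|j|\le m^*$. Distinct energies of small sets differ by at least $\delta$.

*Step 1: sampling.* For small $A\subset U$, consider the minimizers of $H$ among the small sets $B$ with $A\subset B\subset U$. Let $\bar A$ be one of largest cardinality. Then $H(\bar A)\le H(A)$, and every small $B$ with $\bar A\subsetneq B\subset U$ has $H(B)\ge H(\bar A)+\delta$.

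The process started from $A$ is dominated by the process started from $\bar A$ in which $\bar A$ is held plus. Apply (4) to the latter, whose energy is $H-H(\bar A)$. Counting the sites of $\bar A$, it reaches size $m$ by time $t$ with probability at most $Cte^{\beta(H(A)-\Gamma)}$. At any given time it is a small set other than $\bar A$ with probability at most $Ce^{-\beta\delta}$. So, for any deterministic times $t_1,\dots,t_N\le t$,
$$\mathbb P_A(X_{t_i}\not\subset\bar A\text{ for some }i)\le CNe^{-\beta\delta}+Ct\,e^{\beta(H(A)-\Gamma)}. \tag{7}$$

*Step 2: time scales.* Put
$$\varepsilon=\tfrac12\min(\eta,\delta),\qquad N=\lceil e^{\varepsilon\beta}\rceil,\qquad J=\lceil\Gamma/\varepsilon\rceil+1,\qquad k=2J,\qquad T_j=TN^{-j}.$$
For $0\le j\le J$, divide $[0,T]$ into $N^j$ intervals of length $T_j$, called *$j$-intervals*. Note that $T_J\le e^{-\varepsilon\beta}$. For $j<J$, the *sample times* of a $j$-interval are the $N+1$ endpoints of the $(j+1)$-intervals inside it. Call $A$ *$j$-safe* if it is small and $T_je^{\beta(H(A)-\Gamma)}\le e^{-\varepsilon\beta}$.

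We claim that the following hold outside an event of probability $CTe^{-\beta(\Gamma-\eta)}$.

(i) For each $j<J$, the state of $X$ is $j$-safe at every sample time of every $j$-interval.

(ii) For each $j<J$ and each $j$-interval, the union of the states at its sample times has at most $km$ sites.

(iii) Each $J$-interval contains fewer than $k$ rings in $U$.

By (4), $X$ reaches size $m$ by time $T$ with probability at most $CTe^{-\beta\Gamma}$. A small set $A$ that is not $j$-safe has $e^{-\beta H(A)}\le T_je^{-\beta(\Gamma-\varepsilon)}$. The $j$-intervals have $N^{j+1}+1$ sample times in all, and $N^{j+1}T_j=NT$. So by (4) again, (i) fails with probability at most $CTe^{-\beta(\Gamma-2\varepsilon)}$.

For (ii), fix a $j$-interval and flag its first sample time. If $s$ is flagged and $X_s$ is $j$-safe, flag the first later sample time $s'$ of the interval with $X_{s'}\not\subset\overline{X_s}$, if there is one. By (7) and the strong Markov property, each further flag has conditional probability at most $Ce^{-\varepsilon\beta}$. If (i) holds and there are at most $k$ flags, the sampled states lie in a union of $k$ small sets. So the probability that (i) holds and (ii) fails is at most
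$$JN^J(Ce^{-\varepsilon\beta})^k\le Ce^{-\varepsilon\beta J}\le Ce^{-\beta\Gamma}.$$

Finally, (iii) fails with probability at most $N^J(2|U|T_J)^k\le Ce^{-\beta\Gamma}$. This proves the claim.

*Step 3: displacement.* Assume (ii) and (iii). Let $D_j$ be the largest displacement of a path within a $j$-interval. Then $D_J\le k$. For a path within a $j$-interval with $j<J$, list its starting point, its positions at the sample times, and its endpoint. Consecutive entries are within distance $D_{j+1}$, and there are at most $km+2$ distinct entries. Erasing loops from the list gives $D_j\le(km+1)D_{j+1}$.

Hence $D_0\le k(km+1)^J$. Take $D$ larger than $m^*$ and than this number for every $n\le d$. ∎

### 3.4 Induction on the rank

Put $b=\lceil\beta\rceil$ and $w_n=\lceil e^{\beta L_n}\rceil$. In a slab of rank $n$, let $a_i=b$ in the bounded directions and $a_i=bw_n$ in the unbounded directions. As in Lemma 2, a path is *long* if its displacement in some direction $i$ is at least $a_i$.

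**Proposition 6.** *Let $0\le n\le d$, $\kappa<\kappa_n$ and $\lambda\ge1$. There are $c,\beta_0>0$ such that, for $\beta\ge\beta_0$, every slab $R$ of rank $n$ and every $\lambda$-tame $R$-process $X$ in $U$,*
$$\mathbb P(X\text{ has a long path in }[0,e^{\beta\kappa}])\le|U|\,e^{-c\beta^2}.$$

*Proof.* For $n=0$ we have $\kappa<0$, and the bound follows from (5) with $k=b$.

Let $n\ge1$ and assume the result in rank $n-1$. We may take $\kappa\ge0$. Put $T=e^{\beta\kappa}$ and $\eta=(\kappa_n-\kappa)/3$, and take $D$ from Proposition 5. Let $\xi$ be the initial tame set. All paths below lie in $[0,T]$.

By Lemma 2(b), we may assume that $U\subset x+\prod_i[-a_i,a_i]$. It then suffices to fix a direction $i$ and to bound by $e^{-c\beta^2}$ the probability of a path that ends at $x$ and has displacement at least $a_i$ in that direction. Now $|U|\le e^{\beta(nL_n+\eta)}$, so (1) gives
$$|U|\,T\,e^{-\beta(\Gamma_n-\eta)}\le e^{-\eta\beta}. \tag{8}$$

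*Step 1: independent layers.* Let $w=D$ if direction $i$ is bounded, and $w=w_n$ otherwise. A *layer of width $w$* is a set
$$S=\{y\in R:u\le y_i\le u+w\},\qquad u,\,u+w\in I_i.$$
A path *crosses* $S$ if it has a subpath in $S$ joining the levels $y_i=u$ and $y_i=u+w$.

Fix the side of $x$ from which the path comes. The path must then cross each of a deterministic family of at least $c\beta$ layers, at mutual distances greater than $\lambda$. For each of these layers $S$, let $Y$ be the process with free set $U\cap S$ and plus boundary $S^c$, started from $\xi\cap U\cap S$. It dominates $X$ on $S$, and the processes of different layers are independent. So it suffices to prove
$$\mathbb P(\text{a path of }Y\text{ crosses }S)\le Ce^{-\eta\beta}. \tag{9}$$

If direction $i$ is bounded, then $S$ is a slab of rank $n$ and $Y$ is a $\lambda$-tame $S$-process. In this case (9) follows from Proposition 5 and (8). From now on, direction $i$ is unbounded.

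*Step 2: the configuration ahead of the front.* The *depth* of $y\in S$ is $\min(y_i-u,\,u+w-y_i)$. Let $Z$ be the restriction of $Y$ to the sites of positive depth. These sites have no neighbour in $R\setminus S$, so $Z$ is a $\lambda$-tame $R$-process. Let $\mathcal G$ be the event that $Z$ has no path of displacement at least $D$. By Proposition 5 and (8), $\mathbb P(\mathcal G^c)\le Ce^{-\eta\beta}$.

For $s\le T$ define
$$\xi_s=\{y\in R:\ y\text{ is plus at time }s\text{ in the }R\text{-process in }R\cap W(y,D)\text{ started from }\xi\}.$$
Put $q=\lfloor w/(2b)\rfloor$. For $1\le j\le q$, let $t_j>0$ be the first time at which a path of $Y$ starting at depth $0$ reaches depth $jb$. We claim that on $\mathcal G$,
$$s<t_j,\quad y\in Y_s,\quad \operatorname{depth}(y)\ge jb\quad\Longrightarrow\quad y\in\xi_s. \tag{10}$$
Indeed, no path of $Y$ ending at $(y,s)$ visits depth $0$, so $y\in Z_s$ by Lemma 2(a). On $\mathcal G$, all paths of $Z$ ending at $(y,s)$ stay in $W(y,D)$. Lemma 2(a) and monotonicity then give $y\in\xi_s$.

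*Step 3: $\xi_s$ is tame in rank $n-1$.* Let $s\le T$ be deterministic, and let $S'\subset S$ be a layer of width $b$. It is a slab of rank $n-1$. The set $\xi_s$ is independent of the clocks after time $s$, and its range of dependence is at most $\lambda+2D$.

For $A\subset R$ with $|A|\le m_n$, apply (6) to the $R$-process in $R\cap\bigcup_{y\in A}W(y,D)$. By monotonicity,
$$\mathbb P(A\subset\xi_s)\le C\big(e^{-\beta V_R(A)}+Te^{-\beta\Gamma_n}\big).$$
For larger $A$ the same bound follows by passing to a subset of size $m_n$. By Lemma 1(c), $Te^{-\beta\Gamma_n}\le e^{-\beta\Gamma_{n-1}}$. So if $n\ge2$ and $A\subset S'$, Lemma 3(b) bounds the right side by $Ce^{-\beta V_{S'}(A)}$. Thus $\xi_s\cap S'$ is $\lambda'$-tame in $S'$ for the clocks after time $s$, with $\lambda'$ independent of $\beta$, $s$ and $S'$.

*Step 4: some thin layer is crossed too quickly.* Suppose that $\mathcal G$ holds and that a path of $Y$ crosses $S$. Then $t_1\le\dots\le t_q\le T$, so for some $j<q$,
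$$t_{j+1}-t_j\le T':=T/(q-1).$$
The path that realizes $t_{j+1}$ crosses, during $[t_j,t_{j+1}]$, a layer $S'$ of width $b$ whose sites all have depth at least $jb$.

Let $s$ be the largest multiple of $T'$ strictly below $t_j$. By (10), $Y_s\cap S'\subset\xi_s$. So, by monotonicity, the $S'$-process in $U\cap S'$ started from $\xi_s$ at time $s$ has a path that crosses $S'$ during $[s,s+2T']$. This path is long in $S'$.

There are at most $2q^2$ possible pairs $(s,S')$. Also $2T'=e^{\beta(\kappa-L_n+o(1))}$, and $\kappa-L_n<\kappa_{n-1}$. By Step 3, the induction hypothesis applies to each fixed pair. Therefore
$$\mathbb P(\text{a path of }Y\text{ crosses }S)\le Ce^{-\eta\beta}+2q^2|U|e^{-c\beta^2},$$
which gives (9). ∎

### 3.5 Proof of the theorem for $\kappa<\kappa^*$

Fix a site $x$, let $0\le\kappa<\kappa^*$, and put $T=e^{\beta\kappa}$. We show that $\mathbb P(x\in X_t)\to0$ uniformly in $t\le T$, which also covers negative $\kappa$. Take $R=\mathbb Z^d$ and $\xi=\emptyset$. We confine the paths ending at $(x,t)$ to smaller and smaller sets, using Lemma 2(a) each time to pass to the restricted process.

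If $\kappa<\Gamma_d-dL$, put $U=\Lambda$. Otherwise $\kappa<\kappa_d$. In that case, by (5), whp the paths stay in $W(x,e^\beta T)$. By Proposition 6 applied in that finite set, whp they stay in $U=\Lambda\cap W(x,bw_d)$.

In both cases $|U|T\le e^{\beta(\Gamma_d-2\eta)}$ for some fixed $\eta>0$. By Proposition 5, whp the paths stay in $W(x,D)$. Finally, (6) gives
$$\mathbb P(x\in X_t)\le o(1)+C\big(e^{-\beta V_R(\{x\})}+Te^{-\beta\Gamma_d}\big).$$
This tends to $0$, because $V_R(\{x\})>0$ by Lemmas 1(a) and 3(a). ∎

## 4. The upper bound on the relaxation time

### 4.1 Two facts about finite chains

In this subsection $U$ is finite, $H$ is the energy of a process with free set $U$, and $\mu$ is its Gibbs probability measure. By the spectral theorem,
$$\mathbb P_A(X_t=A)\ge\mu(A)\qquad\text{for all }A\text{ and }t. \tag{11}$$
The first lemma is a standard estimate, in the spirit of [10].

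**Lemma 7.** *Let $G$ minimize $H$. Suppose that every $A$ can be turned into $G$ by single flips without the energy exceeding $H(A)+\theta$. Then $\mathbb P_A(X_t=G)\ge2^{-|U|-1}$ for all $A$ and all $t\ge2\cdot4^{|U|}e^{\beta\theta}$.*

*Proof.* View the chain as a network with conductance $e^{-\beta\max(H(A),H(B))}$ between states $A,B$ that differ by one flip. From any starting state, the expected time spent at $B$ before hitting $G$ is at most $e^{-\beta H(B)}$ times the effective resistance between $B$ and $G$ [12, Chapter 2]. The given sequence of flips, with loops erased, bounds this resistance by $2^{|U|}e^{\beta(H(B)+\theta)}$. So the expected hitting time of $G$ is at most $4^{|U|}e^{\beta\theta}$. Now use Markov's inequality, (11), and $\mu(G)\ge2^{-|U|}$. ∎

The second lemma is the censoring inequality of Peres and Winkler [15]. We include a proof for our rates.

**Lemma 8.** *Let $\nu$ be an initial law such that $\nu/\mu$ is nonincreasing. Suppose that at time $s$ only the sites of $U_s\subset U$ are updated, where $(U_s)$ is deterministic and piecewise constant. Then the resulting law $\nu_t$ is stochastically dominated by the law at time $t$ of the full dynamics started from $\nu$.*

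*Proof.* The censored dynamics is monotone and reversible for $\mu$, so $f_s=\nu_s/\mu$ stays nonincreasing. Let $P_t$ be the full semigroup, let $\phi$ be nondecreasing, and put $\phi_s=P_{t-s}\phi$, which is also nondecreasing. Write $\nabla_xf(A)=f(A\cup\{x\})-f(A)$, and let $c_x(A)$ be the flip rate at $x$. By detailed balance,
$$\frac{d}{ds}\nu_s(\phi_s)=\sum_{x\in U\setminus U_s}\ \sum_{A\not\ni x}\mu(A)\,c_x(A)\,\nabla_xf_s(A)\,\nabla_x\phi_s(A)\le0.$$
Hence $\nu_t(\phi)\le\nu(P_t\phi)$. ∎

### 4.2 Filling a face

For $n\ge1$, summing over the axis-parallel lines $l$ of $\mathbb Z^n$ gives
$$H_n(A)=\sum_l\Big(2\cdot\#\{\text{maximal runs of }A\text{ in }l\}-\frac hn|A\cap l|\Big). \tag{12}$$
Suppose that every nonempty intersection of a finite set $F$ with such a line is an interval. If all these intervals have at most $2n/h$ sites, then (12) shows that $\emptyset$ minimizes $H_n$ among the subsets of $F$. If they all have at least $2n/h$ sites, then $F$ is a minimizer. If they all have more than $2n/h$ sites, it is the only minimizer.

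Fix an integer $\ell$ with $h(\ell-1)>2d$, and let $Q=\{0,\dots,\ell-1\}^d$. An *$n$-face* of $Q$ is obtained by fixing $d-n$ coordinates at extreme values. Put $\theta_0=0$.

**Lemma 9.** *Let $S$ be an $n$-face of $Q$, where $0\le n\le d$. There is a time $u_n=Ce^{\beta\theta_n}$ such that the process in $Q$ with minus boundary condition satisfies*
$$\mathbb P_{Q\setminus S}(X_{u_n}=Q)\ge c\,e^{\beta(\theta_n-\Gamma_n)}.$$

*Proof.* If $n=0$, the missing corner flips at rate one and the claim is clear. Let $n\ge1$ and $r=r_n<\ell$. We first prove two estimates for lower-dimensional dynamics with minus boundary condition, at a time $t=Ce^{\beta\theta_n}$. Both combine (2) with the optimal sets $\rho_j$, a device used in [4].

*Nucleation.* Consider the $n$-dimensional dynamics in $K=[r]^n$. Since $r\le2n/h$, the empty set minimizes the energy. Any $A\subset K$ can be emptied along the sets $A\cap\rho_j$, with $j$ decreasing from $r^n$ to $0$. By (2) and Lemma 1(d),
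$$H_n(A\cap\rho_j)-H_n(A)\le E_n(j)-E_n(|A\cup\rho_j|)\le\theta_n.$$
So reversibility and Lemma 7 give
$$\mathbb P_\emptyset(X_t=K)=e^{-\beta H_n(K)}\,\mathbb P_K(X_t=\emptyset)\ge c\,e^{\beta(\theta_n-\Gamma_n)}. \tag{13}$$

*Growth.* Consider the $(n-1)$-dimensional dynamics in $K'=[r]^{n-1}$. Since $r\ge2(n-1)/h$, the full set minimizes the energy. Any $A\subset K'$ can be filled along the sets $A\cup\rho_j$. By (2) and subadditivity,
$$H_{n-1}(A\cup\rho_j)-H_{n-1}(A)\le E_{n-1}(j)-E_{n-1}(|A\cap\rho_j|)\le\Gamma_{n-1}\le\theta_n.$$
(For $n=1$, $K'$ is a single site and filling it lowers the energy.) So Lemma 7 gives
$$\mathbb P_A(X_t=K')\ge c\qquad\text{for all }A\subset K'. \tag{14}$$

*Censoring.* Put $F=Q\setminus S$. Let $\nu$ be the Gibbs measure in $Q$ conditioned on the configuration being a subset of $F$. Its density is nonincreasing. By (12), $F$ minimizes $H_d$ among its subsets, so $\nu(F)\ge2^{-|Q|}$. By monotonicity, starting from $\nu$ instead of $F$ can only lower the probability in the lemma. By Lemma 8, so can censoring.

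Choose a sequence $K_0,\dots,K_p\subset S$ of $n$-dimensional cubes of side $r$ that covers $S$, each a unit translate of the previous one. Update only $K_0$ for time $t$. Then, for $j=1,\dots,p$ in turn, update only $K_j\setminus K_{j-1}$ for time $t$.

Suppose that the initial state is $F$. In each direction normal to $S$, a site of $S$ has one plus and one minus neighbour. So the first stage is the $n$-dimensional dynamics of (13). Likewise, if $F\cup K_{j-1}$ is plus when stage $j$ begins, that stage dominates the dynamics of (14). So at time $u_n=(p+1)t$ the cube $Q$ is full with probability at least $2^{-|Q|}c^{p+1}e^{\beta(\theta_n-\Gamma_n)}$. ∎

### 4.3 Proof of the theorem for $\kappa>\kappa^*$

We follow the infection scheme of [8, 9]. By monotonicity we may assume $L<\infty$, since $L=L_d$ already gives $\kappa^*=\kappa_d$. Put $T=e^{\beta\kappa}$, and choose $\ell$ with $h(\ell-1)>\max(2d,\,dL+\kappa)$. Let $Q_x=x+Q$ and $\Lambda'=\{x:Q_x\subset\Lambda\}$. A site $x\in\Lambda'$ is *infected* from the first time at which $Q_x$ is all plus onwards.

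*Step 1: infected cubes stay almost full.* Suppose that $A\subsetneq Q$ misses at most $\ell-1$ sites. Choose $z\in Q$ that shares no coordinate with any missing site. A missing site closest to $z$ in graph distance has $d$ plus neighbours, one towards $z$ in each direction. So the missing sites can be added one at a time, each flip having rate one and lowering the energy by at least $h$.

Let $\zeta$ be the first time at which the cube of some infected site contains $\ell-1$ minus spins. Apply (4) to the restriction to $Q_x$, restarted at the infection time of $x$. This gives
$$\mathbb P(\zeta\le T)\le C|\Lambda|\,T\,e^{-\beta h(\ell-1)}\to0.$$

*Step 2: the first infection in a box.* An *$n$-box* is a box $B\subset\Lambda'$ with $d-n$ designated *normal* directions, in which it has thickness one. It is *supported* if each of its sites has an infected neighbour in each normal direction. Put
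$$\tau_n(v)=\max\big(e^{\beta\kappa_n},\,e^{\beta\Gamma_n}/v\big).$$
We claim that whp the following holds for all $n$, all $n$-boxes $B$ and all times $s$:

$(\ast)$ If $B$ is supported at time $s$, then it contains an infected site at time $s+\beta^2\tau_n(|B|)$, provided that this time is at most $T$.

Fix $B$ and an integer starting time at which $B$ is supported. Divide the subsequent time into rounds of length $1+u_n$. Consider a round that starts before $\zeta$, and a site $x\in B$. Choose one infected neighbour $y$ of $x$ in each normal direction, and restrict the dynamics to the union of $Q_x$ and these cubes $Q_y$.

By Step 1, with conditional probability at least $c$, all the $Q_y$ are full after one unit of time. They cover all of $Q_x$ except an $n$-face. So, by Lemma 9, $Q_x$ is full at the end of the round with conditional probability at least $ce^{\beta(\theta_n-\Gamma_n)}$.

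We can choose $c|B|$ sites $x$ whose trials use disjoint sets of clocks. Since $\theta_n\le\kappa_n$, a period of length $\beta^2\tau_n(|B|)-1$ contains at least $c\beta^2\tau_n(|B|)e^{-\beta\theta_n}$ rounds. The probability that all these rounds start before $\zeta$ and all trials fail is at most
$$\exp\big(-c\beta^2\tau_n(|B|)\,|B|\,e^{-\beta\Gamma_n}\big)\le e^{-c\beta^2}.$$
There are only $e^{O(\beta)}$ boxes and integer times up to $T$, so the claim follows.

*Step 3: filling a box.* Assume $(\ast)$. We show by induction on $n$ that a supported $n$-box whose $n$ sides are all at least $k$ is entirely infected within a further time $\beta^{2n+2}\tau_n(k^n)$, provided that this period ends by time $T$. For $n=0$ this is $(\ast)$.

Let $n\ge1$. By (1), $\tau_n(k^n)=e^{\beta\kappa_n}$ for $k\ge e^{\beta L_n}$, so we may assume $k\le\lceil e^{\beta L_n}\rceil$. Covering the box by cubes, we may also assume that it is a cube of side $k$. By $(\ast)$, one of its sites is infected within time $\beta^2\tau_n(k^n)$.

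Enlarge this site to the whole cube by adding one face at a time, cycling through the $n$ directions. Passing from side $j$ to side $j+1$ takes $n$ faces. Each is a supported $(n-1)$-box with sides at least $j$. So the enlargement takes time at most
$$n\beta^{2n}\sum_{1\le j<k}\tau_{n-1}(j^{n-1}).$$
For $n=1$ the sum is at most $e^{\beta L_1}=e^{\beta\kappa_1}$. For $n\ge2$ it is at most
$$e^{\beta(L_n+\kappa_{n-1})}+(1+\beta L_n)e^{\beta\Gamma_{n-1}}\le C\beta e^{\beta\kappa_n},$$
by (1) and Lemma 1(d). This completes the induction.

*Step 4: conclusion.* The $d$-box $\Lambda'$ has no normal direction, so it is supported at time $0$. By Step 3, whp it is entirely infected by time $C\beta^{2d+2}e^{\beta\kappa^*}<T$.

Fix a site $x$, which lies in $\Lambda'$ for large $\beta$. Let $\mu_Q$ be the Gibbs measure in $Q$ with minus boundary condition. The strong Markov property at the infection time of $x$, monotonicity and (11) give
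$$\mathbb P(x\in X_T)\ge\mathbb P(x\text{ is infected by time }T)\,\mu_Q(Q).$$
By (12), the full cube is the unique minimizer of $H_d$ among the subsets of $Q$, so $\mu_Q(Q)\to1$. Hence $\mathbb P(x\in X_T)\to1$, and the theorem is proved. ∎
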